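\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\n}{\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bS}{\mathbf{S}}

\title{The Canonical Isomorphism Problem for $K$-equivalent Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in every dimension at least four, the graph of a birational map between
Calabi-Yau manifolds need not induce an isomorphism on rational cohomology. This disproves
C.-L.~Wang's canonical isomorphism conjecture in its original form. In even dimensions at
least six we show that no other choice of isomorphisms can both be functorial and preserve
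the Poincar\'e pairing. We also determine the Hodge types on which the graph is always an isomorphism.
\end{abstract}

\bigskip
\centerline{\bf \S1 Introduction and Statements}\medskip

\n Let $f:X\dashrightarrow X'$ be a birational map between smooth complex projective varieties of
dimension $n$, resolved by $\phi:Y\to X$ and $\phi':Y\to X'$ with $Y$ smooth and projective. The map
$f$ is a {\it $K$-equivalence} if $\phi^*K_X=_\Q\phi'^*K_{X'}$. In that case $X$ and $X'$ have the same
Betti and Hodge numbers \cite{Batyrev} \cite{Wang98} \cite{DeLo}. The proofs compare two integrals and
produce no map between the cohomology groups. The first of Wang's main conjectures
(\cite{Wang}, \S6, Conjecture I) asserts that the missing map is
$$
T_f:=\phi'_*\circ\phi^*:H^*(X,\Q)\longrightarrow H^*(X',\Q),
$$
the correspondence defined by the closure $\bar\Gamma_f$ of the graph of $f$.\par

The conjecture holds for threefolds \cite{Kollar} and for ordinary flops \cite{LLW}. Wang later allowed
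degenerate cycles to be added to the graph, and asked for a correspondence of this kind which is naturally
attached to $f$ (\cite{Survey}, \S3). For Mukai flops and several types of stratified Mukai flops the fiber
product over the contraction is such a correspondence \cite{LLW} \cite{FuWang}.\par

We show in this paper that both candidates fail, and that the difficulty is not special to these two.
By a {\it Calabi-Yau manifold} we mean a smooth projective variety with trivial canonical bundle and
$H^i(\OO)=0$ for $0<i<n$. All birational maps between such manifolds are $K$-equivalences. By a {\it flop}
we mean a pair of small crepant projective contractions $X\to X_0\leftarrow X'$ such that some
relatively ample divisor on $X$ becomes relatively anti-ample on $X'$. The relative Picard number is not
required to be one.\par\medskip

\n{\bf Theorem A} (Failure of the Graph and the Fiber Product) {\it For every $n\ge4$ there is a flop
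$f:X\dashrightarrow X'$ of Calabi-Yau $n$-folds, with contraction $X_0$, and a nonzero algebraic class
$\alpha\in H^4(X,\Q)$ such that $T_f(\alpha)=0$. The $n$-dimensional cycle of the fiber product
$X\times_{X_0}X'$ also annihilates $\alpha$.}\par\medskip

It follows that, already for flops of smooth fourfolds, the structure sheaf of the fiber product need not
define a derived equivalence (Corollary 3.2).\par

One may still hope for a better choice of correction terms. For an ordinary flop the graph preserves the
Poincar\'e pairing \cite{LLW}, as an identification of quantum cohomologies as Frobenius algebras must.
It is also natural to ask that canonical isomorphisms respect composition. These two demands are
incompatible.\par\medskip

\n{\bf Theorem B} (Nonexistence of Functorial Isometries) {\it For every even $n\ge6$ there is a Calabi-Yau
$n$-fold $X$ such that the action of ${\rm Aut}(X)$ on $H^n(X,\R)$ does not extend to an action of
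${\rm Bir}(X)$ preserving the Poincar\'e pairing. Thus one cannot assign to all $K$-equivalences $f$ of
$n$-folds isometries $F_f$ of real middle cohomology such that $F_{g\circ f}=F_g\circ F_f$, and $F_f=f_*$
whenever $f$ is an isomorphism.}\par\medskip

No relation between $F_f$ and the graph is assumed here, and $F_f$ need not be algebraic or respect
Hodge structures.\par

We next determine the part of the conjecture which is true. A {\it common bundle} is a pair of vector
bundles $\EE$ on $X$ and $\EE'$ on $X'$ with an isomorphism $\phi^*\EE\cong\phi'^*\EE'$. Under a
$K$-equivalence the powers of the canonical bundle are common bundles in a canonical way. Write
$H^{p,q}(X,\EE)=H^q(X,\Omega^p\otimes\EE)$. The formula $T_f=\phi'_*\circ\phi^*$ makes sense on these groups,
with $\phi'_*$ defined by Serre duality.\par\medskip

\n{\bf Theorem C} (The Exact Range of the Graph) {\it Let $f$ be a $K$-equivalence and $(\EE,\EE')$ a
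common bundle. If $(p,q)$ lies outside the square $2\le p,q\le n-2$, then
$$
T_f:H^{p,q}(X,\EE)\longrightarrow H^{p,q}(X',\EE')
$$
is an isomorphism, compatible with composition and with Serre duality. In particular $f$ induces canonical
isomorphisms $H^i(X,T_X)\cong H^i(X',T_{X'})$ for all $i$. For each $(p,q)$ inside the square there is a
$K$-equivalence of $n$-folds such that $T_f$ is not injective on $H^{p,q}(X)$.}\par\medskip

Inside the square the dimensions still agree.\par\medskip

\n{\bf Theorem D} (Invariance of Twisted Hodge Numbers) {\it For any $K$-equivalence and any common bundle,
$\dim H^{p,q}(X,\EE)=\dim H^{p,q}(X',\EE')$ for all $p$ and $q$. In particular, for all $\ell\in\Z$,
$$
h^q(X,K_X^{\otimes\ell}\otimes\Omega^p)=h^q(X',K_{X'}^{\otimes\ell}\otimes\Omega^p).
$$}

The last equality and the invariance of $H^i(X,T_X)$ were predicted in \cite{Wang}, \S7, where they were
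approached through Conjecture I. So these predictions hold although the conjecture does not.\par

The proof of Theorem A starts from a toric flop in dimension four with two compact exceptional surfaces,
which the graph sends to the same cycle (\S2). We then place this local model in Calabi-Yau manifolds (\S3).
For Theorem B we let a symmetric group $\Sym_k$ act birationally, with $\Sym_{k-1}$ acting regularly. The
Hodge-Riemann relations determine the positive and negative parts of the middle cohomology as
$\Sym_{k-1}$-modules, and one of them violates the branching rule (\S4).\par

We mention the closest earlier work. The fiber product gives a derived equivalence for threefold flops
\cite{Bridgeland} \cite{Chen} and for Mukai flops \cite{Kawamata}. Namikawa \cite{Namikawa} showed that it
does not for the stratified Mukai flop of $T^*G(2,4)$, in dimension eight, although there it is an
isomorphism on cohomology. Graphs and fiber products of extremal toric flops are compared in \cite{CLW}.
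The local model in \S4 is the simplex of flops whose flop functors were studied by Donovan \cite{Donovan}.
Theorem C rests on the familiar principle that correspondences with small support act trivially near the
border of the Hodge diamond (compare \cite{ChRu}). Theorem D is a short deduction from motivic integration
and the blowing-up formula with coefficients \cite{Gros} \cite{RYY}. A similar argument is applied to the
Dolbeault cohomology of compact complex manifolds in \cite{Double}.\\

\centerline{\bf \S2 A Toric Flop in Dimension Four}\medskip

We use standard facts on toric varieties from \cite{CLS}. Give $N=\Z^4$ the coordinates $(s,t,z,h)$ and let
$P$ be the polytope in the hyperplane $h=1$ defined by
$$
0\le s,t\le1,\qquad \max(0,s+t-1)\le z\le 1+\min(s,t).
$$
Its volume is $1+\frac13-\frac16=\frac76$. Its eight vertices are
$$
a_0=(0,0,0,1),\quad b_0=(1,1,1,1),\quad c_0=(1,0,0,1),\quad d_0=(0,1,0,1)
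$$
and their translates $a_1,b_1,c_1,d_1$ by $e=(0,0,1,0)$. Its facets are four vertical parallelograms and four
triangles. The cone over $P$ is the set where the forms
$$
\begin{array}{llll}
m_1=h-t,& m_2=s,& m_3=h-s,& m_4=t,\\
m_5=z,& m_6=z-s-t+h,& m_7=h+s-z,& m_8=h+t-z
\end{array}
$$
are nonnegative. Let $Z$ be the affine toric fourfold of this cone and $0\in Z$ its fixed point.\par

Assign to $a_0,a_1,b_0,b_1,c_0,c_1,d_0,d_1$ the weights $\omega=0,2,1,7,0,0,0,4$ respectively. Let $\Sigma$
and $\Sigma'$ be the fans over the subdivisions of $P$ given by the lower and the upper convex hull of the
points $(v,\omega(v))$. Let $\pi:V\to Z$ and $\pi':V'\to Z$ be the corresponding projective toric morphisms,
and write $D_v$ for the divisor of a vertex $v$. Both morphisms are small, and $\sum\omega(v)D_v$ is
relatively ample on $V$ and relatively anti-ample on $V'$.\par\medskip

\n{\bf Lemma 2.1} {\it The varieties $V$ and $V'$ are smooth. Their maximal cones are}
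$$
\begin{array}{lllll}
\Sigma: & a_0c_0c_1d_0, & b_0c_0c_1d_0, & a_0a_1c_1d_0, & a_1b_0c_1d_0,\\
        & a_1b_0d_0d_1, & a_1b_0b_1c_1, & a_1b_0b_1d_1; &\\[4pt]
\Sigma':& b_0b_1c_0d_0, & a_0c_0d_0d_1, & b_1c_0d_0d_1, & a_0b_1c_0d_1,\\
        & a_0a_1b_1c_0, & a_0a_1b_1d_1, & a_1b_1c_0c_1. &
\end{array}
$$

\n{\it Proof.} We list some relations among the vertices, with the total weights of the sums:
$$
\begin{array}{ll@{\qquad}ll}
a_0+c_1=a_1+c_0 & (0,2) & c_1+d_0=a_0+b_0=c_0+d_1 & (0,1,4)\\
a_1+d_0=a_0+d_1 & (2,4) & a_1+b_0=c_1+d_1=a_0+b_1 & (3,4,7)\\
b_0+c_1=b_1+c_0 & (1,7) & a_0+b_1+d_0=c_0+2d_1 & (7,8)\\
b_0+d_1=b_1+d_0 & (5,7) & a_1+c_0+d_1=2a_0+b_1 & (6,7)
\end{array}
$$
For each cone of $\Sigma$ there is a linear form which is at most $\omega$ on all vertices and equals
$\omega$ on the vertices in that cone. So the cone can contain all terms of a sum only if this sum has the
least weight in its relation. For $\Sigma'$ the same holds with the greatest weight.\par

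For $\Sigma$ the excluded pairs form the cycle $c_0b_1$, $b_1a_0$, $a_0d_1$, $d_1c_0$ together with the four
disjoint pairs $c_0a_1$, $b_1d_0$, $a_0b_0$, $d_1c_1$. The only sets of at least four vertices avoiding them
are the seven listed. In $\Sigma'$ the vertex $b_0$ can be joined only to $b_1,c_0,d_0$, and $c_1$ only to
$a_1,b_1,c_0$. Among the other six vertices the sets $a_1d_0$, $a_0b_1d_0$ and $a_1c_0d_1$ are excluded.
Again only the seven listed sets remain.\par

Each listed set is a basis of $N$. Indeed it contains points over three different corners of the unit square,
which generate $N/\Z e$. The lattice it generates also contains $e$, either as a difference $v_1-v_0$ or as
$a_1+b_0-c_1-d_0$ or $a_0+b_1-c_0-d_1$. So each candidate cell has volume $\frac16$, and all seven must
occur.\hfill QED\par\medskip

The involution $\iota$ of $N$ which exchanges $a_1$ with $d_0$ and $b_0$ with $c_1$ sends $e$ to $-e$. Hence
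it exchanges $a_0$ with $d_1$ and $b_1$ with $c_0$. By the lists it preserves both fans.\par

Each of the two triangulations has exactly two edges not contained in the boundary of $P$. So the fibers
$\pi^{-1}(0)$ and $\pi'^{-1}(0)$ have dimension two, and their two-dimensional components are
$$
S_1=D_{c_1}\cap D_{d_0},\quad S_2=D_{a_1}\cap D_{b_0};\qquad
S_1'=D_{c_0}\cap D_{d_1},\quad S_2'=D_{a_0}\cap D_{b_1}.
$$
The involution $\iota$ exchanges $S_1$ with $S_2$ and $S_1'$ with $S_2'$. Over the four one-dimensional orbits
given by the parallelograms, $\pi$ and $\pi'$ have fiber $\PP^1$. Over the rest of $Z\setminus\{0\}$ they are
isomorphisms.\par\medskip

\n{\bf Lemma 2.2} {\it On $V$ we have $S_1^2=S_2^2=2$ and $S_1.S_2=1$.}\par\medskip

\n{\it Proof.} The last equality holds because $a_1b_0c_1d_0$ is a cone of $\Sigma$. The fan of $S_1$ has the
rays $c_0,a_0,a_1,b_0$ in cyclic order. The relations $c_0+a_1=a_0+c_1$ and $a_0+b_0=c_1+d_0$ show that $S_1$
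is the Hirzebruch surface with $(-1)$-curve $C=D_{a_0}|_{S_1}$ and fiber $F=D_{c_0}|_{S_1}$, and that
$$
D_{c_1}.C=-1,\qquad D_{d_0}.C=0,\qquad D_{c_1}.F=D_{d_0}.F=-1.
$$
Thus $D_{c_1}$ and $D_{d_0}$ restrict to $-C-2F$ and $-C-F$, and $S_1^2=(C+2F).(C+F)=2$. Applying $\iota$
gives $S_2^2=2$.\hfill QED\par\medskip

Choose a smooth toric variety $\tilde V$ with projective birational toric morphisms $\psi$ to $V$ and $\psi'$
to $V'$. The refined pull-back of \cite{Fulton}, Ch.~8, defines classes $\psi'_*\psi^![S_i]$ in the Chow group
$A_2(\pi'^{-1}(0))=\Z[S_1']\oplus\Z[S_2']$. By the projection formula they do not depend on
$\tilde V$.\par\medskip

\n{\bf Proposition 2.3} {\it For both $i=1$ and $i=2$, we have $\psi'_*\psi^![S_i]=-[S_1']-[S_2']$.}\par\medskip

\n{\it Proof.} By the symmetry $\iota$ it suffices to find the coefficient of $[S_1']$ in both classes. We
compute it on the chart $\C^2\times(\C^*)^2\subset V'$ of the cone $c_0d_1$. Put
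$$
u_1=c_0+d_1=c_1+d_0,\qquad u_2=c_0+2d_1=a_1+b_0+d_0.
$$
The cones $c_0u_1$, $u_1u_2$ and $u_2d_1$ lie in the cones $c_0c_1d_0$, $a_1b_0c_1d_0$ and $a_1b_0d_0d_1$ of
$\Sigma$ respectively. So over this chart the map $V'\dashrightarrow V$ is resolved by $M\times(\C^*)^2$,
where $M$ is obtained from $\C^2$ by two blowing-ups. The exceptional curves $F_1,F_2\subset M$ of the rays
$u_1,u_2$ satisfy
$$
F_1^2=-2,\qquad F_1.F_2=1,\qquad F_2^2=-1.
$$
The above expressions for $u_1$ and $u_2$ in the generators of $\Sigma$ show that $D_{c_1}$, $D_{d_0}$,
$D_{a_1}$ and $D_{b_0}$ pull back to $F_1$, $F_1+F_2$, $F_2$ and $F_2$ respectively. Each $S_i$ is the
transversal intersection of two of these divisors. Hence the coefficient of $[S_1']$ is
$F_1.(F_1+F_2)=-1$ for $i=1$, and $F_2^2=-1$ for $i=2$.\hfill QED\par\medskip

\n{\bf Lemma 2.5} {\it The scheme $V\times_ZV'$ has dimension four. Its four-dimensional cycle is the sum of
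the graph closure and $\sum_{i,j}[S_i\times S_j']$.}\par\medskip

\n{\it Proof.} The part over the one-dimensional orbits has dimension three. So we only have to show that each
$S_i\times S_j'$ has multiplicity one, and by $\iota$ we may take $i=1$. Let $x_1,x_2$ be local equations of
$D_{c_1},D_{d_0}$ on $V$. Let $y_1,y_2$ be local equations on $V'$ of $D_{c_0},D_{d_1}$ if $j=1$, and of
$D_{a_0},D_{b_1}$ if $j=2$. Up to units at a general point, the characters $\chi^{m_1},\ldots,\chi^{m_5}$ are
$$
\begin{array}{l|ccccc}
 & m_1&m_2&m_3&m_4&m_5\\ \hline
\hbox{along }S_1  & x_1&x_1&x_2&x_2&x_1\\
\hbox{along }S_1' & y_1&y_1&y_2&y_2&y_2\\
\hbox{along }S_2' & y_1&y_2&y_1&y_2&y_2^2
\end{array}
$$
The functions $\pi^*\chi^{m}-\pi'^*\chi^{m}$ vanish on the fiber product. It suffices to see that their linear
parts span the conormal space of $S_1\times S_j'$ at a general point.\par

For $j=1$, the forms $m_1$ and $m_2$ give two linear combinations of $x_1$ and $y_1$. Their determinant is a
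unit times $\chi^{m_1-m_2}|_{S_1}-\chi^{m_1-m_2}|_{S_1'}$, which is nonzero because both terms are nonconstant
functions of independent variables. In the same way $m_3$ and $m_4$ give $x_2$ and $y_2$. For $j=2$, the forms
$m_5,m_1,m_2,m_3$ give $x_1,y_1,y_2,x_2$ in succession.\hfill QED\\

\centerline{\bf \S3 Calabi-Yau Models and the Proof of Theorem A}\medskip

Fix $n\ge4$. Let $\C^*$ act on $Z,V,V',\tilde V$ through $\nu=c_1+d_0=(1,1,1,2)$, and on $\C^{n+6}$, with
coordinates $w$, by scalars. The degrees $m_j(\nu)$ of the characters $\chi^{m_j}$ are $1,1,1,1,1,1,2,2$.
Choose general homogeneous polynomials $g_j(w)$ of these degrees for $1\le j\le8$, and a general $g_0(w)$ of
degree $n-2$. For $U=Z,V,V',\tilde V$ consider
$$
\big\{(u,w)\in U\times(\C^{n+6}\setminus\{0\})\ :\ g_0(w)=0,\ \ \chi^{m_j}(u)=g_j(w)\ \ (1\le j\le8)\big\}
\big/\C^*.
$$
Call these four schemes $X_0,X,X',Y$ respectively.\par\medskip

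\n{\bf Proposition 3.1} {\it The varieties $X$ and $X'$ are Calabi-Yau $n$-folds, $X\to X_0\leftarrow X'$ is
a flop, and $Y$ is a smooth common resolution.}\par\medskip

\n{\it Proof.} Each of the nine equations is a general member of a base point free linear system on
$U\times(\C^{n+6}\setminus\{0\})$. By Bertini's theorem they are transversal when $U$ is $V$, $V'$ or
$\tilde V$, and also when $U$ is replaced by any torus orbit. So $X$, $X'$ and $Y$ are smooth of dimension
$4+(n+6)-9-1=n$. In all four schemes the part over an orbit of codimension $c$ has dimension at most $n-c$,
while every component has dimension at least $n$. Hence the common part over the open orbit is dense in each
of them, and the projective morphisms from $X$ and $X'$ to $X_0$ are small.\par

The ring $\C[Z][w]$ is positively graded and Cohen-Macaulay. Let $R$ be its quotient by the nine equations.
The $\chi^{m_j}$ vanish simultaneously only at $0\in Z$, so $X_0={\rm Proj}\,R$ and $\dim R=n+1$. Thus the
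equations form a regular sequence and $R$ is Cohen-Macaulay. It follows that $H^0(X_0,\OO)=\C$ and
$H^i(X_0,\OO)=0$ for $0<i<n$. Being also smooth in codimension one, $X_0$ is a normal projective variety.
Since $R\pi_*\OO_V=\OO_Z$, the Koszul complex of the equations shows that the derived direct image of $\OO_X$
is $\OO_{X_0}$. So $X$ is connected and has the same vanishing, and likewise $X'$.\par

All rays have $h=1$. Therefore $\chi^h$ times the invariant volume form of the torus is a nowhere vanishing
$4$-form on $V$ and on $V'$, of degree $h(\nu)=2$. Multiply it by $dw_1\wedge\cdots\wedge dw_{n+6}$ and take
the residue along the nine equations. The result has degree
$$
2+(n+6)-10-(n-2)=0.
$$
Its contraction with the vector field of the action descends to a nowhere vanishing $n$-form on $X$, and on
$X'$. Finally, $\sum\omega(v)D_v$ induces a divisor which is relatively ample on $X$ and relatively anti-ample
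on $X'$.\hfill QED\par\medskip

We now prove Theorem A for this flop $f$. The part of $X_0$ over $0\in Z$ is the smooth complete intersection
$$
B=\{g_0=g_1=\cdots=g_8=0\}\subset\PP^{n+5},
$$
which is nonempty of dimension $n-4$. Let $\bS_i\subset X$ and $\bS_j'\subset X'$ be the bundles over $B$ with
fibers $S_i$ and $S_j'$. They have codimension two. Put
$$
\alpha=[\bS_1]-[\bS_2]\in H^4(X,\Q).
$$

On a chart $w_l=1$, each of our four schemes is the fiber product of $(\chi^{m_j}):U\to\C^8$ with
$(g_1,\ldots,g_8):\{g_0=0\}\to\C^8$. The second map is smooth along $B$, by transversality. So near any point
of $B$ the diagram formed by $X_0,X,X',Y$ is obtained from that of \S2 by a smooth base change. Refined
pull-backs, proper push-forwards and multiplicities commute with smooth base change. Proposition 2.3
therefore gives
$$
T_f[\bS_1]=T_f[\bS_2]=-[\bS_1']-[\bS_2'],
$$
and so $T_f(\alpha)=0$.\par

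By Lemma 2.2, $\alpha$ has degree $1$ on the fibers of $\bS_1\to B$ and degree $-1$ on those of $\bS_2\to B$.
If $H$ is the hyperplane class of $\PP^{n+5}$, then $\alpha^2.H^{n-4}=2\deg B\ne0$. Hence $\alpha\ne0$.\par

The part of $X\times_{X_0}X'$ over the one-dimensional orbits has dimension at most $n-1$. So by Lemma 2.5 the
$n$-dimensional cycle of the fiber product is
$$
[\bar\Gamma_f]+\sum\nolimits_{i,j}[\bS_i\times_B\bS_j'].
$$
By the fiber degrees just computed, $[\bS_1\times_B\bS_j']$ sends $\alpha$ to $[\bS_j']$ and
$[\bS_2\times_B\bS_j']$ sends it to $-[\bS_j']$. The total is zero. This proves Theorem A.\hfill QED\par\medskip

\n{\bf Corollary 3.2} {\it For this flop, neither the structure sheaf of $X\times_{X_0}X'$ nor any bounded
complex of coherent sheaves supported on $\bar\Gamma_f$ is the kernel of an equivalence
$D^b(X)\to D^b(X')$.}\par\medskip

\n{\it Proof.} The Mukai vector of such a kernel is a cycle $\gamma$ of codimension $n$ plus terms of higher
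codimension. Here $\gamma$ is the cycle of the fiber product or a multiple of $[\bar\Gamma_f]$. So the induced
map on rational cohomology preserves the filtration by the subspaces $H^{\ge i}$, and acts as $\gamma$ on the
graded pieces. For an equivalence this map is bijective (\cite{Huybrechts}, Proposition 5.33). As $X$ and $X'$
have the same Betti numbers, it is then bijective on each $H^{\ge i}$, hence on each graded piece. But
$\gamma$ annihilates $\alpha$.\hfill QED\\

\centerline{\bf \S4 Birational Symmetries and the Proof of Theorem B}\medskip

Let $n=2r$ with $r\ge3$, and put $k=n-1$. Let $W_0\subset\PP(\C\oplus(\C^2)^{\otimes k})$ be the set of points
$[x_0:v]$ with $v$ a decomposable tensor. It is the projective cone over the Segre variety $(\PP^1)^k$, and
$\Sym_k$ acts on it by permuting the tensor factors. Let $M=(\PP^1)^{k-1}$ and let $W\to M$ be the
$\PP^2$-bundle of lines in
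$$
\OO\oplus\big(\OO(-1,\ldots,-1)\otimes\C^2\big)\ \subset\ \big(\C\oplus(\C^2)^{\otimes k}\big)\otimes\OO.
$$
The natural map $W\to W_0$ is $\Sym_{k-1}$-equivariant and is an isomorphism away from the vertex. If $\xi$ is
the pull-back of the hyperplane class, the Euler sequence gives $K_W=-3\xi$.\par

The $\Sym_k$-invariant sextic forms on $(\C^2)^{\otimes k}$ have no common zero on the Segre variety, since
they include $(\lambda^{\otimes k})^6$ for every linear form $\lambda$ on $\C^2$. By Bertini's theorem a
general one, say $G$, cuts out a smooth divisor there. Then $x_0^6+G=0$ is a smooth divisor in $W_0$ which
misses the vertex. Let $X\to W$ be the double cover
$$
y^2=x_0^6+G(v),
$$
with covering involution $\tau$. It is smooth and is branched along a member of $|-2K_W|$. So $K_X$ is trivial
and $H^i(X,\OO)=H^i(W,\OO)\oplus H^i(W,K_W)$. Thus $X$ is a Calabi-Yau $n$-fold.\par

The group $\Sym_k$ acts on the double cover of $W_0$ with the same equation, fixing $x_0$ and $y$. Therefore
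$$
\Sym_k\times\langle\tau\rangle\subset{\rm Bir}(X),\qquad
\Sym_{k-1}\times\langle\tau\rangle\subset{\rm Aut}(X).
$$

Let $\rho_j$, for $0\le j\le r-1$, be the irreducible representation of $\Sym_{k-1}=\Sym_{2r-2}$ with partition
$(2r-2-j,j)$, and put $\rho_j=0$ for $j<0$. All irreducible representations of symmetric groups are defined
over $\R$.\par\medskip

\n{\bf Lemma 4.1} {\it Let $A\subset H^n(W,\R)$ be an $\Sym_{k-1}$-invariant subspace on which $(-1)^r$ times
the Poincar\'e pairing is positive definite, and whose dimension is the positive index of this form. Then $A$
is the sum of $2\rho_{r-2}\oplus\rho_{r-3}$ and of representations $\rho_j$ with $j\le r-4$.}\par\medskip

\n{\it Proof.} Any two such subspaces are isomorphic as representations, by orthogonal projection of one to the
other. So it suffices to compute one of them.\par

The space $M_i=H^{2i}(M,\R)$ is the permutation representation on the $i$-element subsets of a set with $2r-2$
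elements. By Young's rule it is the sum of the $\rho_j$ with $j\le\min(i,2r-2-i)$. By the projective bundle
formula, $H^{2i}(W,\R)=M_i\oplus M_{i-1}\oplus M_{i-2}$. Choose an $\Sym_{k-1}$-invariant ample class on $W$.
For $i\le r$ the primitive part $\Pi_i$ of $H^{2i}(W,\R)$ then has the class $M_i-M_{i-3}$ in the
representation ring. Since $M_r\cong M_{r-2}$, we get
$$
\Pi_i=\rho_i\oplus\rho_{i-1}\oplus\rho_{i-2}\quad(i\le r-1),\qquad \Pi_r=\rho_{r-2}.
$$
All classes on $W$ have type $(i,i)$. By the Hodge-Riemann relations, the Lefschetz decomposition of
$H^n(W,\R)$ is orthogonal and the pairing is definite of sign $(-1)^i$ on the summand coming from $\Pi_i$. So we
may take $A\cong\Pi_r\oplus\Pi_{r-2}\oplus\Pi_{r-4}\oplus\cdots$.\hfill QED\par\medskip

\n{\bf Lemma 4.2} {\it This representation $A$ is not the restriction of a representation of
$\Sym_k$.}\par\medskip

\n{\it Proof.} The partition of $\rho_{r-2}$ is $(r,r-2)$. By the branching rule, the irreducible
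representations of $\Sym_{2r-1}$ whose restrictions contain it have the partitions
$$
(r+1,r-2),\qquad(r,r-1),\qquad(r,r-2,1).
$$
The restriction of the second contains $\rho_{r-1}$, and that of the third contains $(r-1,r-2,1)$. Neither of
these occurs in $A$. So an extension of $A$ would contain the first one twice. But the first one restricts to
$\rho_{r-2}\oplus\rho_{r-3}$, and $\rho_{r-3}$ occurs only once in $A$.\hfill QED\par\medskip

Now suppose that ${\rm Bir}(X)$ acts on $H^n(X,\R)$ by isometries, extending the action of ${\rm Aut}(X)$. Since
$\Sym_k$ commutes with $\tau$, it preserves $H^n(X,\R)^\tau=H^n(W,\R)$. On this subspace the pairing of $X$ is
twice that of $W$. By diagonalizing the pairing with respect to an $\Sym_k$-invariant Euclidean inner product,
we split $H^n(W,\R)$ into a positive definite and a negative definite subspace, both $\Sym_k$-invariant. One of
them is a subspace $A$ as in Lemma 4.1, and this contradicts Lemma 4.2.\par

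An assignment $f\mapsto F_f$ as in the second assertion of Theorem B would give such an action, because every
birational self-map of $X$ is a $K$-equivalence. The proof of Theorem B is complete.\hfill QED\par\medskip

\n{\bf Remark 4.3} For $n=6$ the negative part of $H^6(W,\R)$ has dimension $7$. As a representation of
$\Sym_4$ it consists of two copies of the standard representation and one trivial summand. An extension to
$\Sym_5$ would need two copies of the four-dimensional standard representation.\\

\centerline{\bf \S5 The Exact Range of the Graph Correspondence}\medskip

We use the same letter for a vector bundle and its pull-backs. If $g$ is a birational morphism of smooth complete
varieties, then $g_*g^*={\rm id}$ on $H^{p,q}(-,\EE)$, so $g^*$ is injective. We also need the blowing-up formula.
Let $g:\tilde W\to W$ be the blowing-up of a smooth complete variety along a smooth center $C$, with exceptional
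divisor $E$. Then $g_*\Omega^p_{\tilde W}=\Omega^p_W$ and $g_*\Omega^p_E=\Omega^p_C$, and restriction gives
$R^ig_*\Omega^p_{\tilde W}\cong R^ig_*\Omega^p_E$ for $i\ge1$ \cite{Gros} \cite{RYY}. For a vector bundle $\EE$
on $W$, the projection formula and the injectivity of $g^*$ now give an exact sequence
$$
0\to H^{p,q}(W,\EE)\to H^{p,q}(\tilde W,\EE)\oplus H^{p,q}(C,\EE)\to H^{p,q}(E,\EE)\to0.\eqno(*)
$$

\n{\bf Proposition 5.1} {\it Let $\phi:Y\to X$ be a birational morphism of smooth projective $n$-folds, let
$\EE$ be a vector bundle on $X$, and suppose that $\max(p,q)\ge n-1$. A class $\beta\in H^{p,q}(Y,\EE)$ lies in
the image of $\phi^*$ if and only if it pulls back to zero on a resolution of each $\phi$-exceptional prime
divisor.}\par\medskip

\n{\it Proof.} The condition does not depend on the resolutions, since birational pull-backs are injective. It
is necessary: the map from a resolved exceptional divisor to $X$ has rank at most $n-2$ everywhere, so it pulls
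back every differential form of type $(p,q)$ to zero.\par

For the converse, suppose first that $\phi$ is a composite of blowing-ups along smooth centers, the last one
being $Y\to Y_1$. By $(*)$, $\beta$ is the pull-back of a class on $Y_1$. This class satisfies the same
condition for $Y_1\to X$, and we conclude by induction.\par

In general, Hironaka's theorem provides a birational morphism $g:\hat Y\to Y$ such that $\phi\circ g$ is a
composite of blowing-ups along smooth centers. A prime divisor on $\hat Y$ which is exceptional over $X$ is
either $g$-exceptional or mapped birationally onto a $\phi$-exceptional divisor. The class $g^*\beta$ vanishes on
its resolution, in the first case by the necessity just proved and in the second by assumption. So
$g^*\beta=g^*\phi^*\gamma$ for some $\gamma$, and then $\beta=\phi^*\gamma$.\hfill QED\par\medskip

We now prove Theorem C. By the negativity lemma, a $K$-equivalence satisfies $K_{Y/X}=K_{Y/X'}$ as divisors. In
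particular $\phi$ and $\phi'$ have the same exceptional divisors. Let $\max(p,q)\ge n-1$. By Proposition 5.1 the
injective maps $\phi^*$ and $\phi'^*$ have the same image. So $T_f$ is bijective, and it is characterized by
$$
\phi'^*\circ T_f=\phi^*.
$$
Applying this on a common resolution of three varieties gives $T_{g\circ f}=T_g\circ T_f$. In particular
$T_{f^{-1}}=T_f^{-1}$.\par

If $\min(p,q)\le1$, then $T_f$ on $H^{p,q}(X,\EE)$ is the Serre transpose of $T_{f^{-1}}$ on
$H^{n-p,n-q}(X',\EE'^*)$, which falls under the previous case. This gives bijectivity and compatibility with
composition, and shows that the Serre pairing is preserved. The assertion on tangent bundles follows from
$T_X=\Omega_X^{n-1}\otimes K_X^{-1}$.\par

Finally let $2\le p,q\le n-2$. Multiply the fourfold flop of Theorem A by an abelian variety $A$ of dimension
$n-4$. The graph correspondence of the product is $T_f\otimes{\rm id}$, and it annihilates the nonzero space
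$\alpha\otimes H^{p-2,q-2}(A)$. This completes the proof of Theorem C.\hfill QED\par\medskip

\n{\bf Remark 5.2} For $n\le3$ the square is empty. So Conjecture I holds in dimension $n$ if and only if
$n\le3$. In those dimensions the above argument uses no classification of flops.\\

\centerline{\bf \S6 A Change of Variable Formula and the Proof of Theorem D}\medskip

Fix a vector bundle $\EE$ on $X$. For a smooth complete variety $W$ over $X$, put
$$
\HH(W)=\sum\nolimits_{p,q}\dim H^{p,q}(W,\EE)\,u^pv^q.
$$

\n{\bf Proposition 6.1} {\it Let $\phi:Y\to X$ be a birational morphism of smooth projective varieties such that
$K_{Y/X}=\sum e_iE_i$ has simple normal crossings. Put $E_I=\bigcap_{i\in I}E_i$ and $E_\emptyset=Y$. Then}
$$
\HH(X)=\sum\nolimits_I\HH(E_I)\prod\nolimits_{i\in I}\Big(\frac{uv-1}{(uv)^{e_i+1}-1}-1\Big).
$$

\n{\it Proof.} By Bittner's theorem (\cite{Bittner}, \S5), the Grothendieck group $K_0({\rm Var}/X)$ is presented
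by the classes of smooth complete varieties over $X$, subject to $[\emptyset]=0$ and the blowing-up relations
$[\tilde W]-[E]=[W]-[C]$. By $(*)$, $\HH$ extends to an additive map $K_0({\rm Var}/X)\to\Z[u,v]$. The K\"unneth
formula gives $\HH(W\times\PP^1)=(1+uv)\HH(W)$, so multiplication by the class $\LL$ of the affine line
corresponds to multiplication by $uv$.\par

The class of a $d$-dimensional variety over $X$ is a combination of classes of smooth complete ones of dimension
at most $d$, so its image has degree at most $2d$. Hence $\HH$ extends to the completion of
$K_0({\rm Var}/X)[\LL^{-1}]$ by dimension, with values in the completion of $\Z[u,v,(uv)^{-1}]$ by degree. In the
first completion, the change of variable formula of motivic integration over the base $X$ (\cite{DeLo},
\cite{FLNU}) states that
$$
[X]=\sum\nolimits_I[E_I^\circ]\prod\nolimits_{i\in I}\frac{\LL-1}{\LL^{e_i+1}-1},\qquad
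E_I^\circ=E_I\setminus\bigcup\nolimits_{j\notin I}E_j.
$$
Substitute $[E_I^\circ]=\sum_{J\supset I}(-1)^{|J\setminus I|}[E_J]$ and apply $\HH$.\hfill QED\par\medskip

The right hand side in Proposition 6.1 depends only on $Y$, the divisor $K_{Y/X}$ and the bundle $\phi^*\EE$. For
a $K$-equivalence with a common bundle, we may choose $Y$ so that $K_{Y/X}=K_{Y/X'}$ has simple normal crossings.
These data are then the same for $X$ and $X'$, which proves Theorem D.\hfill QED\par\medskip

Since $\Lambda^pT_X=\Omega_X^{n-p}\otimes K_X^{-1}$, the Hochschild-Kostant-Rosenberg decomposition gives the
following.\par\medskip

\n{\bf Corollary 6.2} {\it $K$-equivalent smooth complex projective varieties have Hochschild cohomology groups
of the same dimension in every degree.}\par\medskip

We end by stating what is not proved here. Theorems A and B do not contradict the existence of some isomorphism of
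Chow motives for each individual $K$-equivalence, as conjectured in \cite{Survey}, and we do not address that
question. We do not know whether Theorem B remains true without the condition on the pairing. Theorem C
canonically identifies the spaces $H^1(T)$ and $H^2(T)$ which govern the deformations of $X$ and $X'$. This is the
first order case of Conjecture III of \cite{Wang}, but we do not show that the identification respects the
Kuranishi maps.

\end{document}
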